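# Spin and Statistics of Electric Charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the PCT theorem and the connection between spin and statistics for superselection sectors that obey Gauss' law in four space-time dimensions. Such sectors are neither localizable nor Lorentz covariant, so the existing theorems do not apply to them. We assume modular covariance and duality for the observables, and the existence of the magnetic field at a sharp time. We select the sectors that look, outside a ball, like the vacuum shifted by a Coulomb field. They generate a symmetric tensor C\*-category. Each of them with finite statistics is conjugate to its PCT image, is rotation covariant, and is para-Fermi exactly when its spin is half-integer.

## Introduction

This paper extends the PCT theorem and the Spin and Statistics theorem of local quantum physics to electric charges.

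The exclusion principle was discovered for the electron, yet none of its general proofs applies to that particle. The proofs in Wightman's framework [29] need a local charged field on a Hilbert space, which Gauss' law forbids [17]. The algebraic proofs start from the observables. Doplicher, Haag and Roberts (DHR) [15] and Buchholz and Epstein [9] treat particles with an isolated mass shell of finite multiplicity. Guido and Longo [21] replaced this spectral hypothesis by modular covariance; see also [22, 23, 25]. In Minkowski space all these theorems require the charge to be localizable in a double cone, or in space-like cones of arbitrary direction [10]. An electric charge is not, because its flux at space-like infinity is superselected [3]. For the same reason its sectors are not Lorentz covariant and contain no states of sharp mass [4, 19].

Several frameworks for electric charges have been proposed [6, 8, 18, 28]. The strongest structural results are those of Buchholz and Roberts [11], see also [12]. By restricting the observables to a light cone they obtain conjugates and the Bose-Fermi alternative for simple charge classes, but no relation with spin. Doplicher's review [14] records the Spin and Statistics theorem for electrodynamics as an open problem, and to our knowledge it has remained so.

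We work in the following setting. For a ball $B$ in the plane $t=0$, let $\mathcal A(B)$ be the von Neumann algebra of the double cone with base $B$. The net acts irreducibly on a separable Hilbert space $\mathcal H$ with vacuum $\Omega$. We make three assumptions on it.

*Modular covariance.* The net is local and the modular groups of the wedge algebras act as boosts, as in [21, Sect. 3]. For nets generated by Wightman fields this is the Bisognano-Wichmann theorem [2].

*Duality.* An operator belongs to $\mathcal A(B)$ if it commutes with $\mathcal A(B_1)$ for all balls $B_1$ at positive distance from $B$.

*Sharp-time magnetic field.* For divergence-free vector fields $f$ on $\mathbb R^3$ there are commuting, local, covariant unitaries $V(f)$, see (M1)-(M3) in Sect. 1.

One should think of $V(f)$ as $\exp i\int\mathbf A(0,x)\cdot f(x)\,d^3x$. For $f=\operatorname{curl}a$ this is the exponential of the magnetic field smeared with $a$, a sharp-time version of the gauge invariant potential of [5]. It creates the electric flux $f$. If a vector field $E$ is divergence-free near $B$, the shift by $E$ is the automorphism $\gamma_E=\operatorname{Ad}V(f)$ of $\mathcal A(B)$, where $f=E$ near $B$.

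In place of the DHR selection criterion we use the following one.

*Coulomb localization.* There are a ball $K$ and a smooth field $E$, with sources in $K$ and equal to $qx/4\pi|x|^3$ for large $|x|$, such that up to equivalence the representation $\rho$ coincides with $\gamma_E$ on all balls outside $K$. Moreover the class of $\rho$ is invariant under space translations.

We show that such representations can be composed and have an exact permutation symmetry. An irreducible $\rho$ therefore has a statistics parameter $\lambda_\rho$. If $\lambda_\rho\neq0$, we prove that the PCT image of $\rho$ is its conjugate, that the rotations are implemented in $\rho$ by a representation $U_\rho$ of $SU(2)$, and that
$$U_\rho(2\pi)=\operatorname{sign}\lambda_\rho .$$
The condition $\lambda_\rho\ne0$ is automatic when $\rho$ is an automorphism, as one expects for the electron. Nothing is assumed about boosts or about the mass spectrum in the charged sector. The choice $V\equiv1$ gives back the theorem of [21] for DHR sectors, without the use of a field algebra.

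The two new hypotheses call for comment. The next two paragraphs are motivation and play no role in the proofs.

The criterion expresses Dirac's formula [13] for the physical electron field, $\psi(y)\exp i\int\mathbf A\cdot E_y$ with $\operatorname{div}E_y=q\delta_y$. The factor $\psi(y)$ commutes with the observables away from $y$, and the exponential acts on them as $\gamma_{E_y}$. We do not ask $\rho$ to be localized on the algebra of the current. Vacuum polarization obstructs that requirement [7], whereas here the polarization is part of $\gamma_E$.

As for the magnetic field, let $d\sigma(\mu^2)$ be the Källén-Lehmann measure of the photon field. A finite charge renormalization would require $\int d\sigma<\infty$, which fails in perturbation theory. The sharp-time magnetic field has finite vacuum fluctuations as soon as $\int(1+\mu)^{-1}d\sigma<\infty$. This holds in perturbation theory, where $d\sigma/d\mu^2$ decreases like $\mu^{-2}$ up to logarithms. We need neither the electric field nor the charged field at a sharp time.

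The result is axiomatic. Four-dimensional electrodynamics has not been constructed, and we do not verify the hypotheses in a model with unscreened charges. Magnetic monopoles are not covered, nor are charges that remain string-localized after their Coulomb field has been accounted for.

We now describe the method. The flux of a charge cannot be removed, but the operators $V(f)$ can lead it around any given ball. Section 2 shows that this suffices for the DHR construction of the statistics operator. In Sect. 3 we place a charge and its three mirror images in the quadrants cut out by two orthogonal planes. The use of two orthogonal wedges comes from [21], and the standard implementation of a morphism was brought to this problem in [22], see also [20, 23]. The new difficulty is that the flux joining a charge to its image must cross the mirror. Section 1 shows that such flux preserves the wedge algebra and its natural cone. The number $U_\rho(2\pi)\lambda_\rho$ then appears as the scalar product of two vectors in that cone.

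## 1. A Positivity Property of Operators Associated with the Magnetic Field

Balls and half-spaces are open subsets of $\mathbb R^3$. We write $B\perp B_1$ if the closures are disjoint, and $B\Subset W$ if $\overline B\subset W$. "Near $B$" means on a neighbourhood of $\overline B$. For a half-space $W$, let $W'$ be the opposite one, $j_W$ the reflection in $\partial W$, and $\mathcal A(W)$ the algebra of the wedge with base $W$. Every compact subset of $W$ lies in a ball $B\Subset W$.

We use only the following properties of the net. The second is our duality assumption. The others follow from it and from modular covariance, by [21, Propositions 2.5, 2.8, 2.9, 3.1 and Theorem 3.2].

**(A1)** $\mathcal A(W)$ is a factor, generated by the $\mathcal A(B)$ with $B\Subset W$. The vector $\Omega$ is cyclic and separating for it, and $\mathcal A(W)'=\mathcal A(W')$.

**(A2)** $\mathcal A(B)=\bigcap_{B_1\perp B}\mathcal A(B_1)'$.

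**(A3)** The full Euclidean group has a continuous representation $U$ fixing $\Omega$, with $U(g)\mathcal A(B)U(g)^{-1}=\mathcal A(gB)$. The operator $U(g)$ is unitary if $g$ preserves orientation and antiunitary otherwise. $U(j_W)$ is the modular conjugation $J_W$ of $(\mathcal A(W),\Omega)$.

The operator $\Theta=U(-1)$ is the PCT operator. We write $g(T)=U(g)TU(g)^{-1}$. The C\*-algebra $\mathfrak A$ generated by all $\mathcal A(B)$ is irreducible by (A1), so the vacuum state $\omega$ is pure.

Let $\mathcal D$ be the space of smooth, real, divergence-free vector fields that are $O(|x|^{-3})$, and let $\mathcal D_c$ be the subspace of those with compact support. A Euclidean motion $g$ with linear part $g_0$ acts on vector fields by
$$(gf)(x)=\det(g_0)\,g_0f(g^{-1}x).$$
The determinant accounts for the charge conjugation contained in $J_W$. Our assumption on the magnetic field is that there are unitaries $V(f)$, $f\in\mathcal D$, with the following properties.

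**(M1)** $V(f+f')=V(f)V(f')$.

**(M2)** $V(f)$ commutes with $\mathcal A(B)$ if $f=0$ near $B$.

**(M3)** $g(V(f))=V(gf)$.

By (A2), $V(f)\in\mathcal A(B)$ if $\operatorname{supp}f\subset B$.

The natural cone $\mathcal P_W$ is the closure of $\{xJ_Wx\Omega:x\in\mathcal A(W)\}$. We recall its properties from [24]. Any two of its vectors have non-negative scalar product. It is invariant under $xJ_WxJ_W$ for $x\in\mathcal A(W)$. Every faithful normal state is given by a cyclic vector in $\mathcal P_W$, whose modular conjugation is again $J_W$. Every automorphism of $\mathcal A(W)$ is implemented by a unitary that commutes with $J_W$ and preserves $\mathcal P_W$.

**1.1. Theorem.** *Let $f\in\mathcal D$.*

*(a) $V(f)$ normalizes every $\mathcal A(B)$ and every $\mathcal A(W)$.*

*(b) If $j_Wf=f$, then $V(f)\mathcal P_W=\mathcal P_W$.*

We first collect the vector calculus needed here and later.

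**1.2. Lemma.** *(a) If $E$ is smooth and divergence-free near $B$, there is $f\in\mathcal D_c$ with $f=E$ near $B$ and with support in any given neighbourhood of $\overline B$.*

*(b) Let $G$ be smooth on $\mathbb R^3$, and let $\operatorname{div}G$ have compact support in $B$ and integral zero. Then $G$ agrees, outside a compact subset of $B$, with a smooth field that is divergence-free on $\mathbb R^3$.*

*(c) If $f\in\mathcal D_c$ vanishes near a ball $K$, then $f$ is a finite sum of elements of $\mathcal D_c$, each supported in a ball $B\perp K$.*

**Proof.** (a) Write $E=\operatorname{curl}a$ on a slightly larger ball and take $f=\operatorname{curl}(\chi a)$ with a cutoff function $\chi$.

(b) A test function on $B$ with integral zero is the divergence of a field with compact support in $B$. Subtract this field from $G$.

(c) By the Poincaré lemma with compact supports, $f=\operatorname{curl}a$ with $a$ compactly supported. Near $K$ we have $a=\operatorname{grad}u$. After subtracting $\operatorname{grad}(\chi u)$ we may suppose $a=0$ near $K$. Now apply a partition of unity to $a$. ∎

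**Proof of Theorem 1.1.** (a) Let $A\in\mathcal A(B)$ and $B_1\perp B$. Choose $f_1\in\mathcal D_c$ equal to $f$ near $B$ and zero near $B_1$. By (M1) and (M2), $V(f)AV(f)^*=V(f_1)AV(f_1)^*$, and this operator commutes with $\mathcal A(B_1)$. By (A2) it lies in $\mathcal A(B)$. The same holds for $-f$. The statement for half-spaces follows from (A1).

(b) The unitary $u=V(f/2)$ normalizes $\mathcal A(W)$, and it commutes with $J_W$ by (M3). Let $u_0$ implement the same automorphism of $\mathcal A(W)$, commute with $J_W$ and preserve $\mathcal P_W$. Then $u_0^*u$ lies in $\mathcal A(W)'$ and commutes with $J_W$, so it also lies in $\mathcal A(W)$. It is thus a scalar, and a real one because $J_W$ is antilinear. Hence $u=\pm u_0$ and $V(f)=u^2=u_0^2$. ∎

For $E$ smooth and divergence-free near $B$, we set $\gamma_E=\operatorname{Ad}V(f)$ on $\mathcal A(B)$, where $f\in\mathcal D$ equals $E$ near $B$. This is an automorphism of $\mathcal A(B)$ that does not depend on the choice of $f$, and $\gamma_E\gamma_F=\gamma_{E+F}$.

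## 2. Composition and Statistics of Coulomb-Localized Morphisms

Let $C(x)=x/4\pi|x|^3$.

**2.1. Definition.** *A morphism of charge $q$ localized in the ball $K$ is a pair consisting of a unital representation $\rho$ of $\mathfrak A$ on $\mathcal H$ and a smooth vector field $E$, its flux, such that*

*(i) $\operatorname{div}E$ has support in $K$, and $E=qC$ outside a compact set;*

*(ii) $\rho=\gamma_E$ on $\mathcal A(B)$ for every $B\perp K$.*

*The morphism is movable if $a\rho:=\operatorname{Ad}U(a)\circ\rho\circ\operatorname{Ad}U(a)^{-1}$ is unitarily equivalent to $\rho$ for every translation $a$ of $\mathbb R^3$.*

We usually omit the flux from the notation. The identity morphism $\iota$ has flux zero. For morphisms of equal charge, $(\rho,\sigma)$ is the space of $T\in B(\mathcal H)$ with $T\rho(A)=\sigma(A)T$ for all $A\in\mathfrak A$. For different charges we set $(\rho,\sigma)=0$.

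Two operations produce new morphisms. For $g\in O(3)$, the representation $g\rho=\operatorname{Ad}U(g)\circ\rho\circ\operatorname{Ad}U(g)^{-1}$ with flux $gE$ is localized in $gK$ and has charge $q\det g$. For $f\in\mathcal D_c$, the *rerouted* morphism $\rho^f=\operatorname{Ad}V(f)\circ\rho$ with flux $E+f$ is again localized in $K$. By Lemma 1.2(a), rerouting can make the flux vanish near any finite number of balls that are $\perp K$ and $\perp$ one another.

**2.2. Proposition.** *Let $\rho,\sigma$ be localized in $K$, with fluxes $E,F$.*

*(a) $\rho(\mathcal A(B))\subset\mathcal A(B)$ for $B\supset K$. Thus $\rho$ is an endomorphism of $\mathfrak A$, and $\rho\sigma$ with flux $E+F$ is a morphism localized in $K$.*

*(b) $\rho(V(f))=V(f)$ if $f\in\mathcal D_c$ vanishes near $K$.*

*(c) If the charges are equal, there is $f\in\mathcal D_c$ equal to $F-E$ outside a compact subset of $K$. Then $\sigma=\rho^f$ on $\mathcal A(B)$ for $B\perp K$, and $(\rho,\sigma)\subset V(f)\mathcal A(K)$.*

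*(d) If $\rho$ is movable, then for every $a$ it is equivalent to a morphism of the same charge localized in $K+a$. If $\rho$ and $\sigma$ are movable, so is $\rho\sigma$.*

**Proof.** (a) For $B_1\perp B$, the algebra $\rho(\mathcal A(B))$ commutes with $\rho(\mathcal A(B_1))=\mathcal A(B_1)$. Apply (A2). The statement on $\rho\sigma$ follows from $\gamma_E\gamma_F=\gamma_{E+F}$.

(b) By Lemma 1.2(c) we may suppose $f$ supported in a ball $B\perp K$. Then $\rho(V(f))=\gamma_E(V(f))=V(f)$ by (M1).

(c) The field $f$ exists by Lemma 1.2(b), and $\sigma=\gamma_F=\rho^f$ on $\mathcal A(B)$ for $B\perp K$. If $T\in(\rho,\sigma)$, then $V(-f)T$ commutes with $\rho(\mathcal A(B))=\mathcal A(B)$ for all these $B$, so it lies in $\mathcal A(K)$.

(d) The field $E-aE$ is $O(|x|^{-3})$. By Lemma 1.2(b) it agrees with some $h\in\mathcal D$ outside a compact set, and by Lemma 1.2(a) we may take $h=0$ near $K+a$. Then $\operatorname{Ad}V(h)\circ a\rho$, with flux $aE+h$, is the required morphism.

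Applying this to $\sigma$ and using (c), we get
$$a\sigma=\operatorname{Ad}V(-k)\circ\operatorname{Ad}v\circ\sigma,$$
with $v\in\mathfrak A$ unitary and $k\in\mathcal D$ vanishing near $K+a$. On $\mathcal A(B)$ with $B\supset K+a$, we may replace $k$ by an element of $\mathcal D_c$ equal to it near $B$. The translates of (a) and (b) then show that $a\rho$ commutes with $\operatorname{Ad}V(-k)$. Hence $a(\rho\sigma)=a\rho\circ a\sigma$ is equivalent to $a\rho\circ\sigma$, and therefore to $\rho\sigma$. ∎

By (c) all intertwiners lie in $\mathfrak A$. The movable morphisms thus form a tensor C\*-category, with $T\times S=T\rho(S)$ for $T\in(\rho,\rho')$ and $S\in(\sigma,\sigma')$.

We call $\rho$ and $\sigma$ *separated* if they are localized in balls $K\perp L$, the flux of $\rho$ vanishes near $L$, and the flux of $\sigma$ vanishes near $K$. The two fluxes may overlap everywhere else.

**2.3. Theorem** (Statistics). *Let $\rho,\sigma$ be movable. Choose unitaries $u\in(\rho,\rho')$ and $v\in(\sigma,\sigma')$ with $\rho',\sigma'$ separated. Then*
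$$\varepsilon(\rho,\sigma)=(v\times u)^*(u\times v)=\sigma(u)^*v^*u\,\rho(v)\tag{2.1}$$
*belongs to $(\rho\sigma,\sigma\rho)$ and does not depend on the choices. It equals $1$ if $\rho,\sigma$ are separated. For movable morphisms, $T\in(\rho_1,\rho_2)$, $S\in(\sigma_1,\sigma_2)$ and $g\in O(3)$,*
$$\varepsilon(\rho_2,\sigma_2)(T\times S)=(S\times T)\,\varepsilon(\rho_1,\sigma_1),\tag{2.2}$$
$$\varepsilon(\rho\tau,\sigma)=\varepsilon(\rho,\sigma)\,\rho(\varepsilon(\tau,\sigma)),\tag{2.3}$$
$$\varepsilon(\sigma,\rho)\varepsilon(\rho,\sigma)=1,\qquad \varepsilon(g\rho,g\sigma)=g(\varepsilon(\rho,\sigma)).\tag{2.4}$$

The proof rests on two lemmas, which replace the locality arguments of [15].

**2.4. Lemma.** *Let $B_1\perp B_2$. Let $\rho,\sigma$ be separated in balls $K\subset B_1$, $L\subset B_2$, and let $\rho',\sigma'$ be separated in balls $K'\subset B_1$, $L'\subset B_2$. Then $T\times S=S\times T$ for $T\in(\rho,\rho')$ and $S\in(\sigma,\sigma')$.*

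**Proof.** Choose $e,e'\in\mathcal D_c$ equal to the fluxes of $\rho,\rho'$ near $B_2$ and zero near $B_1$. Choose $f,f'\in\mathcal D_c$ equal to the fluxes of $\sigma,\sigma'$ near $B_1$ and zero near $B_2$. Put
$$T_1=V(-e')\,T\,V(e),\qquad S_1=V(-f')\,S\,V(f).$$
The operator $T_1$ intertwines $\rho^{-e}$ and $\rho'^{\,-e'}$, whose fluxes vanish near $B_2$. By Proposition 2.2(c), $T_1\in V(k_1)\mathcal A(B_1)$ with $k_1=0$ near $B_2$. Likewise $S_1\in V(k_2)\mathcal A(B_2)$ with $k_2=0$ near $B_1$. Hence $T_1S_1=S_1T_1$.

The morphism $\rho^{-e}$ fixes $\mathcal A(B_2)$ pointwise and fixes $V(k_2)$, so $\rho(S_1)=V(e)S_1V(-e)$. By separation, $f=0$ near $K$ and $f'=0$ near $K'$. Proposition 2.2(b) now gives
$$T\rho(S)=\rho'(V(f'))\,T\,\rho(S_1)\,\rho(V(-f))=V(e'+f')\,T_1S_1\,V(-e-f).$$
Exchanging the roles of the two balls gives the same expression for $S\sigma(T)$, with $S_1T_1$ in the middle. ∎

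The balls $B_1,B_2$ exist whenever a plane has $\overline K\cup\overline{K'}$ strictly on one side and $\overline L\cup\overline{L'}$ strictly on the other.

**2.5. Lemma.** *Separated movable morphisms commute.*

**Proof.** Fix a ball $B$ and a plane between the localization balls of $\rho$ and $\sigma$. Move these balls away from the plane, in opposite directions, until both are $\perp B$. By Proposition 2.2(d) and rerouting, there are unitaries $u\in(\rho,\rho')$, $v\in(\sigma,\sigma')$ with $\rho',\sigma'$ separated in the new balls. By Lemma 2.4, $w=u\times v$ equals $v\times u$. Thus $\operatorname{Ad}w\circ\rho\sigma=\rho'\sigma'$ and $\operatorname{Ad}w\circ\sigma\rho=\sigma'\rho'$. On $\mathcal A(B)$ both right-hand sides equal the shift by the sum of the two fluxes. ∎

**Proof of Theorem 2.3.** By Lemma 2.5, the operator (2.1) lies in $(\rho\sigma,\sigma\rho)$.

Suppose that the balls of two choices $(u,v)$ and $(u',v')$ are divided by a common plane, as after Lemma 2.4. That lemma, applied to $u'u^*$ and $v'v^*$, shows that the two choices give the same operator. Let $K,L$ be localization balls of $\rho,\sigma$. It follows that any choice gives the same operator as a choice with balls $K+tn$, $L-tn$, for some unit vector $n$ and all large $t$. For large $t$, the choices belonging to nearby vectors $n$ are again divided by a common plane. Since the sphere is connected, (2.1) is independent of all choices.

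For separated morphisms take $u=v=1$. The relations (2.4) are immediate from (2.1).

For (2.2) and (2.3), fix large balls $B_1\perp B_2$. Move the morphisms occurring in the first argument into $B_1$, with fluxes vanishing near $B_2$. Move those in the second argument into $B_2$, with fluxes vanishing near $B_1$. Then (2.2) reduces to Lemma 2.4. The product of the copies of $\rho$ and $\tau$ is separated from the copy of $\sigma$. Denoting the three unitaries by $u,u',v$, both sides of (2.3) equal $(v\times u\times u')^*(u\times u'\times v)$. ∎

A *left inverse* of $\rho$ is a unital completely positive map $\phi:\mathfrak A\to B(\mathcal H)$ with $\phi(\rho(A)X\rho(A'))=A\phi(X)A'$. The next statement adapts the corresponding one for localized charges [15, 26].

**2.6. Proposition.** *Let $\rho$ be irreducible, movable and localized in $K$. Then $\rho$ is normal on every $\mathcal A(B)$ and has a left inverse. Every left inverse $\phi$ maps $\mathcal A(B)$ into itself for $B\supset K$. The operator $\lambda=\phi(\varepsilon(\rho,\rho))$ is a real scalar, and*
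$$\rho(\phi(X))\ge\lambda^2X,\qquad X\in\mathfrak A,\ X\ge0.\tag{2.5}$$

**Proof.** Given $B\supset K$, choose a unitary $v\in(\rho,\rho')$, with $\rho'$ localized in $K'\perp B$ and with flux vanishing near $B$. Then $\rho(A)=v^*Av$ for $A\in\mathcal A(B)$, which gives normality. As $B$ exhausts $\mathbb R^3$, any pointwise weak limit point of the maps $\operatorname{Ad}v$ is a left inverse.

Let $\phi$ be any left inverse. For $B_1\perp B$ we have $\rho(\mathcal A(B_1))=\mathcal A(B_1)$. So $\phi(\mathcal A(B))$ commutes with $\mathcal A(B_1)$ and lies in $\mathcal A(B)$. The operator $\varepsilon=\varepsilon(\rho,\rho)$ is self-adjoint and commutes with $\rho^2(\mathfrak A)$. Hence $\phi(\varepsilon)$ commutes with $\rho(\mathfrak A)$ and is a real scalar.

Take $e\in\mathcal D_c$ equal to the flux of $\rho$ near $K'$ and zero near $B$, and put $u=V(-e)$. Then $\rho^{-e}$ and $\rho'$ are separated, $\rho(u)=u$, and $u$ commutes with $\mathcal A(B)$. By (2.1), the unitary $y=u^*v^*u$ equals $\varepsilon\rho(v)^*$, so $\phi(y)=\lambda v^*$.

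For $A\in\mathcal A(B)$ we have $yA=\rho(A)y$, and hence $\phi(yA)=\lambda Av^*$. The Schwarz inequality gives
$$\phi(A^*A)=\phi\big((yA)^*yA\big)\ge\lambda^2\,vA^*Av^*.$$
Since $\rho(\phi(A^*A))=v^*\phi(A^*A)v$, this is (2.5) on $\mathcal A(B)$. It extends to $\mathfrak A$ by continuity. ∎

We say that $\rho$ has *finite statistics* if $\lambda\ne0$ for some left inverse. By (2.2), equivalent morphisms give the same values of $\lambda$.

**2.7. Remark.** Fixing the asymptotic flux to be $qC$ only selects one sector among those that differ by a flux at infinity. Suppose a representation satisfies (ii) of Definition 2.1 for an arbitrary smooth $E$ with sources in $K$, for instance one concentrated in a narrow cone. By Lemma 1.2(b) there is a smooth divergence-free $h$ with $E+h=qC$ outside a compact set. The shifts $\gamma_h$ define an automorphism of $\mathfrak A$, and $\gamma_h\circ\rho$ is a morphism in the sense of Definition 2.1.

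## 3. PCT and the Spin-Statistics Relation for Electric Charges

Throughout this section $\rho$ is an irreducible movable morphism with finite statistics. We write $\varepsilon=\varepsilon(\rho,\rho)$ and fix a left inverse $\phi$ with $\lambda=\phi(\varepsilon)\ne0$.

Recall that $\bar\rho$ is a *conjugate* of $\rho$ if there are $R_0\in(\iota,\bar\rho\rho)$ and $\bar R_0\in(\iota,\rho\bar\rho)$ with
$$\bar R_0^*\rho(R_0)=1=R_0^*\bar\rho(\bar R_0).$$
A conjugate is unique up to unitary equivalence. For irreducible $\rho$, the dimension is $d(\rho)=\|R_0\|\|\bar R_0\|$, see [27].

**3.1. Theorem** (PCT). *The number $\lambda_\rho=\lambda$ does not depend on the left inverse. The PCT image $\operatorname{Ad}\Theta\circ\rho\circ\operatorname{Ad}\Theta$ is a conjugate of $\rho$, with the opposite charge and the same statistics parameter, and $d(\rho)=|\lambda_\rho|^{-1}$. Moreover there is a unique continuous unitary representation $U_\rho$ of $SU(2)$ with*
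$$U_\rho(g)\rho(A)U_\rho(g)^*=\rho(g(A)),\qquad A\in\mathfrak A .$$

By irreducibility, the rotation by $2\pi$ is represented by a sign $U_\rho(2\pi)$.

**3.2. Theorem** (Spin and Statistics). $\;U_\rho(2\pi)=\operatorname{sign}\lambda_\rho$.

We prepare the proofs with three lemmas. Fix a half-space $W$ with $0\in\partial W$, and write $j,J,\mathcal P$ for $j_W,J_W,\mathcal P_W$. Put $M=\mathcal A(W)$, and let $\mathfrak M$ be the weakly dense C\*-subalgebra generated by the $\mathcal A(B)$ with $B\Subset W$.

After passing to an equivalent morphism, we may suppose that $\rho$ is localized in $K\Subset W$ and that its flux vanishes near $jK$. Then $\rho$ and $\bar\rho=j\rho$ are separated. The morphism
$$\alpha=\rho\bar\rho=\bar\rho\rho$$
is movable, has a compactly supported flux, and satisfies $j\alpha=\alpha$.

Let $\mathcal R$ be the space of $T\in B(\mathcal H)$ with $TA=\alpha(A)T$ for all $A\in\mathfrak M\cup j(\mathfrak M)$. For $T,T'\in\mathcal R$, the operator $T^*T'$ lies in $M\cap M'=\mathbb C$. This makes $\mathcal R$ a Hilbert space.

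**3.3. Lemma.** *$\mathcal R$ is finite-dimensional. It contains an isometry $R$ with $j(R)=R$ and $R\mathcal P\subset\mathcal P$.*

**Proof.** *Step 1: $\alpha$ extends to $M$.* The maps $\rho$ and $\phi$ send $\mathfrak M$ into itself. By Theorem 1.1(a), $\bar\rho$ restricts to an automorphism of $\mathfrak M$. So $\alpha(\mathfrak M)\subset\mathfrak M$.

Choose a unitary $u\in(\rho,\rho')$ with $\rho'$ localized in a ball $\Subset W'$. Then $\rho'\bar\rho=\operatorname{Ad}u\circ\alpha$ has charge zero and is localized in a ball $\Subset W'$. By Proposition 2.2(c) it acts on $\mathfrak M$ as some $\operatorname{Ad}V(f)$. Hence $\alpha|_{\mathfrak M}$ extends to the normal injective endomorphism $\beta=\operatorname{Ad}(u^*V(f))$ of $M$. Put $N=\beta(M)$.

*Step 2: a normal left inverse.* The map $\psi_0=\phi\circ\bar\rho^{\,-1}$ is a left inverse of $\alpha$ on $\mathfrak M$. By (2.5), $\alpha\psi_0(X)\ge\lambda^2X$ for $X\ge0$. This inequality and the bimodule property of $\psi_0$ extend to the bidual $\mathfrak M^{**}$.

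Let $\pi:\mathfrak M^{**}\to M$ be the normal extension of the inclusion, and let $c$ be its central support. Let $\theta:M\to c\,\mathfrak M^{**}$ be the inverse of the restriction of $\pi$. Set $\psi_1=\pi\psi_0^{**}\theta$. This map is normal and completely positive. Since $\pi\alpha^{**}=\beta\pi$, it satisfies
$$\psi_1(\beta(A)X\beta(A'))=A\psi_1(X)A',\qquad \beta\psi_1(X)\ge\lambda^2X\quad(X\ge0).$$
The first identity holds for $A,A'\in\mathfrak M$, and then on $M$ by normality. Thus $\psi_1(1)$ is central, and so it is a scalar in $[\lambda^2,1]$.

Put $\psi=\psi_1/\psi_1(1)$. Then $\mathcal E=\beta\psi$ is a faithful normal conditional expectation onto $N$, with
$$\mathcal E(X)\ge\lambda^2X,\qquad X\in M,\ X\ge0.\tag{3.1}$$

*Step 3: the isometry.* Let $\zeta\in\mathcal P$ represent the faithful state $\omega\circ\psi$. The formula $RA\Omega=\beta(A)\zeta$, $A\in M$, defines an isometry with $RA=\beta(A)R$.

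The state of $\zeta$ is $\mathcal E$-invariant. By Takesaki's theorem [30], $J$ leaves $\overline{N\zeta}$ invariant and restricts there to the modular conjugation of $(N,\zeta)$. Since $R$ carries $(M,\Omega)$ to $(N,\zeta)$, we get $RJ=JR$. Together with $j\alpha=\alpha$ this gives $R\in\mathcal R$. Also $R\,xJx\Omega=\beta(x)J\beta(x)J\zeta\in\mathcal P$ for $x\in M$.

*Step 4: finite dimension.* Let $T\in\mathcal R$ be an isometry and let $X\in M$ be positive. By (3.1),
$$(T\Omega,XT\Omega)\le\lambda^{-2}(T\Omega,\beta\psi(X)T\Omega)=\lambda^{-2}(\zeta,X\zeta).$$
So $T\Omega=b\zeta$ for a unique $b\in M'$, and then $T=bR$.

Let $n=J\beta(A)J$ with $A\in M$. We have $nT=TJAJ$ and $nR=RJAJ$, hence $(nb-bn)\zeta=0$. Since $\zeta$ is separating for $M'$, $b$ commutes with $JNJ$. Thus $T\mapsto b$ embeds $\mathcal R$ linearly in $J(N'\cap M)J$.

On $N'\cap M$ the expectation $\mathcal E$ is a state, and by (3.1) it is at least $\lambda^2$ on every non-zero projection. So this algebra is finite-dimensional. ∎

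**3.4. Lemma.** *$R\in(\iota,\alpha)$.*

**Proof.** Let $T_1=R,\dots,T_n$ be an orthonormal basis of $\mathcal R$. The state
$$\mu(A)=\frac1n\sum_i(T_i\Omega,\alpha(A)T_i\Omega),\qquad A\in\mathfrak A,$$
does not depend on the basis.

Let $a$ be a translation parallel to $\partial W$. Since $\alpha$ is movable, there is a unitary $Z$ with $Z\alpha(A)Z^*=\alpha(a(A))$. The operators $ZT_iU(a)^*$ form another orthonormal basis of $\mathcal R$. Computing $\mu(a(A))$ in this basis gives $\mu(a(A))=\mu(A)$.

Let $A$ be local and let $a\to\infty$ along $\partial W$. The flux of $\alpha$ has compact support, so eventually $\alpha(a(A))=a(A)$. By locality and irreducibility, $a(A)\to\omega(A)1$ weakly. Hence $\mu=\omega$.

Since $\omega$ is pure, each summand of $\mu$ gives the state $\omega$. In particular $(R\Omega,\alpha(A)R\Omega)=\omega(A)$. So $A\Omega\mapsto\alpha(A)R\Omega$ defines an isometry in $(\iota,\alpha)$. It agrees with $R$ on the dense set $\mathfrak M\Omega$. ∎

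**3.5. Lemma.** *We have $(\iota,\alpha)=\mathbb CR$ and*
$$R^*\varepsilon R=R^*\rho(R)=R^*\bar\rho(R)=\lambda .\tag{3.2}$$
*Every left inverse of $\rho$ takes the value $\lambda$ on $\varepsilon$.*

**Proof.** Let $T,T'\in(\iota,\alpha)$. By (2.3), $\varepsilon(\iota,\rho)=1$ and $\varepsilon(\rho\bar\rho,\rho)=\varepsilon$. So (2.2) gives $\varepsilon T=\rho(T)$, that is, $T=\varepsilon\rho(T)$. For any left inverse $\phi'$ it follows that $\phi'(T)=\phi'(\varepsilon)T$.

Since $\alpha$ commutes with $\rho$, the operator $T^*\rho(T')$ lies in $(\rho,\rho)=\mathbb C$. It is therefore fixed by $\phi'$, and
$$T^*\rho(T')=\phi'(T^*)T'=\phi'(\varepsilon)\,T^*T'.$$
Taking $T=T'=R$ shows that $\phi'(\varepsilon)$ does not depend on $\phi'$, so it equals $\lambda$. Applying $j$, which preserves $(\iota,\alpha)$, we also get $T^*\bar\rho(T')=\lambda T^*T'$. This proves (3.2).

Finally, suppose $R^*T=0$. Then $R^*\bar\rho(T)=0$, and
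$$0=\rho\big(R^*\bar\rho(T)\big)R=\rho(R^*)\alpha(T)R=\rho(R^*)R\,T=\lambda T .$$
Hence $T=0$. ∎

**Proof of Theorem 3.1.** By (3.2), the operators $R_0=|\lambda|^{-1/2}R$ and $\bar R_0=\operatorname{sign}(\lambda)R_0$ solve the conjugate equations. So $j_W\rho$ is a conjugate of $\rho$, and $d(\rho)=|\lambda|^{-1}$. Its statistics parameter is $\lambda$ by (2.4).

This holds for every half-space $W$ with $0\in\partial W$. By uniqueness of conjugates, all the morphisms $j_W\rho$ are equivalent. Every rotation is a product of two reflections, so $g\rho$ is equivalent to $\rho$ for all $g\in SO(3)$. Since $-1$ is the product of $j_W$ and a rotation, the PCT image of $\rho$ is equivalent to $j_W\rho$.

Consider the group of pairs $(g,u)$, with $g\in SO(3)$ and $u$ unitary, such that $u\rho(A)=\rho(g(A))u$ for all local $A$. By local normality it is closed in the product of $SO(3)$ and the unitary group with its strong topology, so it is a Polish group. It projects onto $SO(3)$, and the kernel is the circle. By the open mapping theorem for Polish groups, the resulting projective representation of $SO(3)$ is continuous. By Bargmann's theorem [1] it lifts to $SU(2)$. The lift is unique because $SU(2)$ has no non-trivial characters. ∎

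**Proof of Theorem 3.2.** Let $j_1,j_2$ be the reflections in the planes $x_1=0$ and $x_2=0$. Their product $r=j_1j_2$ is the rotation by $\pi$ about the third axis. We may suppose that $\overline K$ lies in the quadrant $x_1,x_2>0$, and that the flux of $\rho$ vanishes near $j_1K$, $j_2K$ and $rK$. Then
$$\rho,\qquad\rho_1=j_1\rho,\qquad\rho_2=j_2\rho,\qquad\rho_3=r\rho$$
are pairwise separated. We use the three lemmas with $W=\{x_1>0\}$, so that $j=j_1$ and $R\in(\iota,\rho\rho_1)$. Put $s=U_\rho(2\pi)$.

*Step 1: rotating $R$.* For $g\in SU(2)$ let $z(g)=U(g)U_\rho(g)^*\in(\rho,g\rho)$. Then
$$z(gh)=g(z(h))\,z(g),\qquad z(-g)=s\,z(g).$$
Let $g\mapsto\hat g$ be the automorphism of $SU(2)$ that lifts conjugation by $j_1$. The unitaries $j_1(z(\hat g))\in(\rho_1,g\rho_1)$ satisfy the same cocycle identity, and so do
$$w(g)=z(g)\times j_1(z(\hat g))\in(\alpha,g\alpha).$$
By Lemma 3.5 the space $(\iota,g\alpha)$ is one-dimensional. Thus $g(R)=\chi(g)w(g)R$ with a phase $\chi(g)$. The cocycle identity makes $\chi$ a character of $SU(2)$, so $\chi=1$.

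Let $\tilde r$ be a lift of $r$, and set
$$z=z(\tilde r)\in(\rho,\rho_3),\qquad\bar z=j_1(z)\in(\rho_1,\rho_2).$$
Conjugation by $j_1$ reverses the rotations about the third axis, so $\hat{\tilde r}=\tilde r^{-1}=-\tilde r$. Hence $w(\tilde r)=s\,z\rho(\bar z)$. Applying (2.2) to separated pairs gives
$$\rho_1(z)=z,\qquad\rho(\bar z)=\bar z,\qquad z\bar z=\bar zz .\tag{3.3}$$
We conclude that
$$r(R)=s\,\bar zzR .\tag{3.4}$$

*Step 2: two vectors in the natural cone.* Let $R_2=\bar zR=\rho(\bar z)R\in(\iota,\rho\rho_2)$, and define
$$X=r(R)\,R,\qquad Y=R_2\,j_1(R_2).$$

The antiunitary $U(j_2)$ preserves $M$ and $\Omega$ and commutes with $J$, so it preserves $\mathcal P$. Since $j_1(R)=R$, we have $r(R)=j_2(R)$. Thus both $R$ and $r(R)$ map $\mathcal P$ into itself, and $X\Omega\in\mathcal P$.

For $Y$, choose a ball $B\Subset W$ containing $K$ and $j_2K$. By Proposition 2.2(c), $R_2=V(f)x$ with $x\in\mathcal A(B)$, where $f\in\mathcal D_c$ agrees with the flux of $\rho\rho_2$ outside $B$. That flux vanishes near $j_1K$ and $rK$, so $j_1f$ vanishes near $K$ and $j_2K$. By Proposition 2.2(b), $\rho\rho_2$ fixes $V(j_1f)$, and therefore $R_2$ commutes with $V(j_1f)$. Hence
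$$Y=R_2\,V(j_1f)\,JxJ=V(f+j_1f)\;xJxJ .$$
By Theorem 1.1(b), $Y\Omega\in\mathcal P$. It follows that
$$(X\Omega,Y\Omega)\ge0.\tag{3.5}$$

*Step 3: the scalar product.* By (3.4), $X=s\,\bar zzRR$, while $Y=\bar zR\,zR$. By (3.3),
$$Rz=\rho\rho_1(z)R=\rho(z)R.$$
Since $\rho$ and $\rho_3$ are separated, (2.1) gives $z^*\rho(z)=\varepsilon$. Using (3.2), we find
$$X^*Y=s\,R^*R^*z^*RzR=s\,R^*(R^*\varepsilon R)R=s\lambda .$$
By (3.5), $s\lambda\ge0$. Since $\lambda\ne0$, we have $s=\operatorname{sign}\lambda$. ∎

We close with two consequences. The first concerns Dirac's dressed field operators. Let $\rho$ be a movable automorphism, and let $\mathfrak A$ act on $\bigoplus_{n\ge0}\mathcal H$ by $\pi=\bigoplus_n\rho^n$. For a unitary $u\in(\rho,\rho')$, let $\Psi_u$ map the $n$-th summand to the next one by the operator $\rho^n(u^*)$. Then
$$\pi(A)\Psi_u=\Psi_u\,\pi(\rho'(A)),$$
so $\Psi_u$ creates the charge $\rho'$ together with its flux.

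**3.6. Corollary.** *Let $\rho$ be a movable automorphism, and let $u\in(\rho,\rho')$, $v\in(\rho,\rho'')$ be unitaries with $\rho',\rho''$ separated. Then $\Psi_u$ and $\Psi_v$ commute if the spin of $\rho$ is integer, and anticommute if it is half-integer.*

**Proof.** Since $\rho^2$ is irreducible, $\varepsilon=\pm1$. So $\rho$ has finite statistics, and $\varepsilon=\lambda_\rho=U_\rho(2\pi)$. By (2.1), $\rho(u^*)v^*=\varepsilon\,\rho(v^*)u^*$, which is the relation $\Psi_u\Psi_v=\varepsilon\,\Psi_v\Psi_u$. ∎

For the second, let $\mathcal T$ be the category of finite products of irreducible movable morphisms with finite statistics, completed under direct sums and subobjects.

**3.7. Corollary.** *$\mathcal T$ is equivalent to the category of finite-dimensional unitary representations of a compact group $G$. An irreducible $\rho$ of charge $q$ corresponds to an irreducible representation of dimension $|\lambda_\rho|^{-1}$. The centre of $G$ contains an element that acts in each such representation as $U_\rho(2\pi)$, and a one-parameter subgroup that acts as $e^{itq}$.*

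**Proof.** By Theorems 2.3 and 3.1, $\mathcal T$ is a symmetric tensor C\*-category with conjugates and irreducible unit. The Doplicher-Roberts theorem [16] identifies any such category with the representations of a compact group $G$. The symmetry becomes the flip, graded by a central element $k$ with $k^2=1$. An irreducible representation of dimension $d$ in which $k=\pm1$ has statistics parameter $\pm1/d$. So $k$ acts as $U_\rho(2\pi)$ by Theorem 3.2. The charge is additive and is preserved by intertwiners. The scalars $e^{itq}$ therefore form a monoidal natural automorphism of the identity functor, and such automorphisms are given by central elements of $G$. ∎
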